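\documentclass[preprint]{elsarticle}
\usepackage{bm}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\pol}{\bm{\epsilon}}
\newcommand{\vn}{\bm{\nu}}
\newcommand{\Ust}{U_{\mathrm{st}}}
\newcommand{\Um}{U_{\mathrm{mom}}}
\newcommand{\tUst}{\tilde U_{\mathrm{st}}}
\newcommand{\tUm}{\tilde U_{\mathrm{mom}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Relativistic kinetic theory: a nonperturbative proof of radiative equilibration for any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

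\begin{abstract}
A confined system of $N$ identical extended particles interacting through scalar or vector fields, massless or massive, is studied with the retardation treated exactly. It is proved that, for any coupling strength and any initial state of finite energy, all velocities and accelerations tend to zero and the configuration approaches the set of static equilibria. The only spectral assumption is a non-resonance condition on the high frequencies at which a particle cannot radiate. It is weaker than the Wiener condition of the known one-particle theorems, and every nonzero smooth radial form factor of compact support satisfies it for all but countably many field masses. An example shows that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In 1909 Ritz and Einstein published their disagreement on the origin of irreversibility~\cite{Ritz}. Ritz attributed it to retarded fields, and Einstein to probability. The first view suggests a definite dynamical problem: does a confined system of particles, which interact through a field of finite propagation speed, come to equilibrium from every initial state?

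Zakharov and Zubkov~\cite{ZZ} proposed an affirmative answer as a microscopic form of the zeroth law of thermodynamics. They derived a closed kinetic equation for a retarded pair potential $U$ and computed the change of energy to first order in the retardation. They concluded that the particles stop in a state of minimum energy if $U$ is stable in the sense that its Fourier transform $\tilde U$ is non-negative. Later they represented interatomic potentials by Klein--Gordon fields~\cite{ZZ2}. Their argument leaves three difficulties.
\begin{enumerate}
\item An expansion in the retardation does not control the limit $t\to\infty$.
\item The sign of the first-order term is governed by the Fourier transform of $rU(r)$, and $\tilde U\ge0$ does not give the required sign (see Section~\ref{s:energy}).
\item An energy inequality does not by itself exclude perpetual motions in which the waves emitted by different particles cancel.
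\end{enumerate}

Rigorous work on such relaxation has followed three directions.
\begin{enumerate}
\item \emph{One particle and a massless field.} Relaxation of one confined relativistic particle was proved by Komech, Spohn and Kunze~\cite{KSK} for the scalar wave field, and by Komech and Spohn~\cite{KS} for the Maxwell field. These theorems assume pointwise decay of the initial field, and the Wiener condition that the Fourier transform $\tilde\rho$ of the form factor has no zeros. For a Newtonian particle, Komech, Kopylova and Spohn~\cite{KKS} treated plane trajectories and left the general case open. Convergence of the field can only be local~\cite{Imaykin}.
\item \emph{One particle and weak coupling.} For small $\rho$ the Wiener condition can be avoided and the Klein--Gordon field can be included; see~\cite{IKM} and the survey~\cite{KK}.
\item \emph{Many particles in a medium.} In the membrane model of Bruneau and De Bi\`evre~\cite{BdB}, Vavasseur~\cite{Vav} proved that the velocities of $N$ particles tend to zero; rates are studied in~\cite{GMOR}. In that model each wave vector is coupled to a continuum of frequencies. A relativistic field responds only on its mass shell, and therefore admits many non-radiating sources~\cite{Schott,DW}.
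\end{enumerate}
To our knowledge, relaxation at arbitrary coupling has not been proved for $N\ge2$ particles and a wave, Klein--Gordon or Maxwell field. Even for $N=1$ we know of no such result for a massive field, or for a form factor whose transform has zeros.

This paper has two aims.
\begin{enumerate}
\item To prove relaxation for all these fields, for any $N$, any coupling and all states of finite energy, with a non-resonance condition in place of the Wiener condition (Theorem~\ref{main}).
\item To correct the criterion of~\cite{ZZ} for retarded pair potentials, and to prove that the corrected criterion is sufficient to all orders in the retardation.
\end{enumerate}
Two ideas are borrowed. Finiteness of the radiated energy is used as in~\cite{KSK}, and the spectrum of limit trajectories is studied as in~\cite{KomKom}. The main new step is Proposition~\ref{rigid}, which shows that finitely many identical particles cannot move in a bounded region without radiating.

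\section{Kinetic equation for particles and fields}\label{s:model}

We put $c=1$. The particles have positions $\vr_a$, momenta $\vp_a$ and velocities $\vv_a=\nabla K(\vp_a)$, where $K(\vp)=\sqrt{m^2+\vp^2}$ and $m>0$. Everything below also holds for $K=\vp^2/2m$. The microscopic distribution function, density and current are
\begin{equation}
f=\sum_{a=1}^N\delta(\vr-\vr_a)\,\delta(\vp-\vp_a),\qquad n=\int f\,d^3\vp,\qquad \vj=\int\vv f\,d^3\vp .
\end{equation}
A tilde denotes the spatial Fourier transform, so that $\tilde\vj=\sum_a\vv_ae^{-i\vk\cdot\vr_a}$ and $\partial_t\tilde n=-i\vk\cdot\tilde\vj$. We write $k=|\vk|$ and $\ve=\vk/k$.

It is convenient to describe all fields in the same way. A mode has a wave vector $\vk$, a frequency $\omega$, a real unit polarization $\pol$ and a complex amplitude $b$. The modes carry a measure $\sigma$ and form finitely many \emph{branches} of the following types.
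\begin{itemize}
\item[(L)] $\omega=\sqrt{k^2+\mu^2}$ with $\mu\ge0$, $\pol=\ve$, and $d\sigma=g(k)\,d^3\vk/(2\pi)^3$.
\item[(T)] The same, but with two orthonormal polarizations $\pol\perp\ve$, chosen smooth away from an axis.
\item[(C)] $\vk$ and $\omega>0$ are independent, $\pol=\ve$, and $d\sigma=g(k,\omega)\,d\omega\,d^3\vk/(2\pi)^3$.
\end{itemize}
The densities $g$ are continuous and non-negative, and $\int(1+k^2)\,d\sigma<\infty$. Integration over $\sigma$ includes summation over branches and polarizations, and $\|\cdot\|$ is the norm of $L^2(\sigma)$. The equations of motion are
\begin{gather}
\dot\vr_a=\vv_a,\qquad \dot\vp_a=-\nabla_aW+\mathbf E(\vr_a,t)+\vv_a\times\mathbf B(\vr_a,t),\label{eq-p}\\
\dot b=-i\omega b-\pol\cdot\tilde\vj(\vk,t),\label{eq-b}\\
\mathbf E=\mathrm{Re}\int\pol\,b\,e^{i\vk\cdot\vr}d\sigma,\qquad
\mathbf B=\mathrm{Re}\int\frac{\vk\times\pol}{\omega}\,b\,e^{i\vk\cdot\vr}d\sigma .\label{eq-EB}
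\end{gather}
Here
\begin{equation}
W=\sum_aV(\vr_a)+\frac12\sum_{a,a'}\Ust(\vr_a-\vr_{a'})
\end{equation}
is the energy of particles at rest. The static pair potential $\Ust\in C^2$ is even and bounded. The potential $V\in C^2$ tends to $+\infty$ at infinity and represents walls that hold the particles but let the field through.

We now bring three physical systems to this form. In each of them a particle has a real radial form factor $\rho\in H^1(\R^3)$ with continuous $\tilde\rho$. Modes with $\tilde\rho=0$ do not interact with the particles and are dropped.

\medskip\noindent\emph{Scalar field.}
Let $(\partial_t^2-\Delta+\mu^2)\varphi=-\rho*n$, with the force $-\nabla(\rho*\varphi)$. Define $b$ by
\[
\omega\tilde\varphi+i\partial_t\tilde\varphi+\frac{\tilde\rho\,\tilde n}{\omega}=\frac{ik\tilde\rho}{\omega}\,b .
\]
Differentiation in $t$ gives~\eqref{eq-b}. Solving for the real field $\varphi$ gives~\eqref{eq-p} and~\eqref{eq-EB}, with one branch (L) and
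\begin{equation}\label{scalar}
g=k^2\tilde\rho^2/\omega^2,\qquad \tUst=-\tilde\rho^2/\omega^2 .
\end{equation}
For $N=1$ and $\mu=0$ these are the models of~\cite{KSK,KKS}.

\medskip\noindent\emph{Vector field.}
Let $\bm{\mathcal E}=-\partial_t\mathbf A-\nabla A^0$ satisfy the Maxwell ($\mu=0$) or Proca ($\mu>0$) equations
\[
\partial_t\bm{\mathcal E}=\curl\curl\mathbf A+\mu^2\mathbf A-\rho*\vj,\qquad \nabla\cdot\bm{\mathcal E}+\mu^2A^0=\rho*n ,
\]
with the force $\rho*\bm{\mathcal E}+\vv\times(\rho*\curl\mathbf A)$. The transverse amplitudes and, for $\mu>0$, the longitudinal amplitude are defined by
\[
\pol\cdot\bigl(\tilde{\bm{\mathcal E}}+i\omega\tilde{\mathbf A}\bigr)=\tilde\rho\,b,\qquad
\ve\cdot\Bigl(\tilde{\bm{\mathcal E}}+\frac{i\mu^2}{\omega}\tilde{\mathbf A}\Bigr)+\frac{ik\tilde\rho\,\tilde n}{\omega^2}=\frac{\mu^2\tilde\rho}{\omega^2}\,b .
\]
They again satisfy~\eqref{eq-p}--\eqref{eq-EB}, with branches (T) and (L) and
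\begin{equation}\label{vector}
g_{\rm T}=\tilde\rho^2,\qquad g_{\rm L}=\mu^2\tilde\rho^2/\omega^2,\qquad \tUst=+\tilde\rho^2/\omega^2 .
\end{equation}
For $N=1$ and $\mu=0$ this is the model of~\cite{KS}. For both kinds of field, finite energy implies $\|b\|<\infty$. The instantaneous term $\Ust$ appears only because the static field has been subtracted in the definition of $b$.

\medskip\noindent\emph{Retarded pair potential.}
The potential of~\cite{ZZ}, smeared by $\rho\in C_0^\infty$, is
\begin{equation}\label{ret}
\phi(\vr,t)=\int U(\vr-\vr')\,(\rho*n)\bigl(\vr',t-|\vr-\vr'|\bigr)\,d^3\vr' .
\end{equation}
We take the force to be $-\nabla(\rho*\phi)$.\footnote{The covariant force of~\cite{ZZ} has further terms of order $c^{-2}$, which are discarded there in the study of relaxation. We omit them as well, but do not expand the retardation in~\eqref{ret}.} Let $U$ be radial and put $\Um=rU(r)$, as in~\cite{ZZ}. Assume that $U$, $\Um$ and $\tUm$ are integrable.

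The kernel $U(r)\delta(t-r)$ is the product of $4\pi\Um$ and $\delta(t-r)/4\pi r$, and the latter has the transform $k^{-1}\sin kt$. By the convolution theorem, the transform of the kernel for $t>0$ is $-\int_0^\infty\gamma\,\omega\sin\omega t\,d\omega$, where
\begin{equation}\label{gamma}
\gamma(k,\omega)=-\frac1{2\pi^2}\int_{S^2}\tUm(\vk-\omega\ve')\,d\ve',\qquad \int_0^\infty\gamma\,d\omega=-\tilde U(k).
\end{equation}
Prescribe for $t\le0$ any Lipschitz prehistory that is static in the distant past. Integration by parts in time gives
\[
\tilde\phi=\tilde\rho\,\tilde U\tilde n+\tilde\rho\int_0^\infty d\omega\,\gamma\int_{-\infty}^t\cos\omega(t-t')\,\partial_{t'}\tilde n(\vk,t')\,dt' .
\]
If $\tUm\le0$, this is the system~\eqref{eq-p}--\eqref{eq-EB} with one branch (C) and
\begin{equation}\label{pair}
g=k^2\tilde\rho^2\gamma,\qquad \tUst=\tilde\rho^2\tilde U,\qquad b=-\int_{-\infty}^te^{-i\omega(t-t')}\,\ve\cdot\tilde\vj(\vk,t')\,dt' .
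\end{equation}

\medskip
In every case the solution of~\eqref{eq-b} is
\begin{equation}\label{duhamel}
b(t)=e^{-i\omega t}\bigl[b(0)-\pol\cdot\mathbf I_t\bigr],\qquad \mathbf I_t(\vk,\omega)=\int_0^te^{i\omega t'}\,\tilde\vj(\vk,t')\,dt' .
\end{equation}
Thus $\mathbf E$ and $\mathbf B$ are determined by the initial field and the past values of $f$, and $f$ obeys the closed kinetic equation
\begin{equation}\label{kinetic}
\frac{\partial f}{\partial t}+\vv\cdot\frac{\partial f}{\partial\vr}+\bigl(-\nabla V-\nabla\Ust*n+\mathbf E+\vv\times\mathbf B\bigr)\cdot\frac{\partial f}{\partial\vp}=0 .
\end{equation}

\section{The exact law of energy change and the limit motions}\label{s:energy}

Since $|\vk\times\pol|\le\omega$ and $\int(1+k^2)\,d\sigma<\infty$, the fields~\eqref{eq-EB} and their gradients are bounded by $C\|b\|$. The map $\vr\mapsto e^{-i\vk\cdot\vr}$ is Lipschitz with values in $L^2(\sigma)$. Hence Picard iteration in the variables $(\vr_a,\vp_a,e^{i\omega t}b)$ gives a unique local solution whenever $\|b(0)\|<\infty$.

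Let $\mathcal H=\sum_aK(\vp_a)+W$. From~\eqref{eq-p}--\eqref{eq-EB},
\[
\frac{d\mathcal H}{dt}=\sum_a\vv_a\cdot\mathbf E(\vr_a,t)=-\frac12\frac{d}{dt}\|b\|^2 ,
\]
and therefore
\begin{equation}\label{energy}
\mathcal H(t)-\mathcal H(0)=\frac12\|b(0)\|^2-\frac12\|b(0)-\pol\cdot\mathbf I_t\|^2 .
\end{equation}
In particular, $\mathcal H(t)\le\mathcal H(0)$ if $b(0)=0$. Since $K$ and $W$ tend to infinity at infinity, the solution is global, and
\begin{equation}\label{bounds}
\sup_{t\ge0}\bigl(|\vr_a|+|\vv_a|+|\dot\vv_a|+\|b\|+\|\pol\cdot\mathbf I_t\|\bigr)<\infty .
\end{equation}

Let us compare this with the first-order law of~\cite{ZZ},
\begin{equation}\label{first}
\frac{d\mathcal H}{dt}\approx\int|\vk\cdot\tilde\vj|^2\,\tUm(\vk)\,\frac{d^3\vk}{(2\pi)^3}.
\end{equation}
In~\cite{ZZ} the inequality $\tUm\le0$ is inferred from $\tilde U\ge0$ by convolution with $-8\pi k^{-4}$, the transform of $r$. However, this transform is a regularized distribution and has no sign. Under the integrability assumptions above, Parseval's formula applied to $\int\Um\,r^{-1}e^{-r}d^3\vr=\int Ue^{-r}d^3\vr$ gives
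\begin{equation}\label{sign}
\int\frac{\tUm\,d^3\vk}{1+k^2}=2\int\frac{\tilde U\,d^3\vk}{(1+k^2)^2}.
\end{equation}
So the conditions $\tilde U\ge0$ and $\tUm\le0$ exclude each other unless $U=0$. For example, $U=e^{-r^2}/r$ has $\tilde U>0$ and $\tUm>0$, and~\eqref{first} then predicts growth of the energy. The dissipative case is $\tUm\le0$, and by~\eqref{gamma} and~\eqref{pair} this same condition yields the exact law~\eqref{energy}.

We now turn to large times. For a branch (L) or (T) put $\kappa(\omega)=\sqrt{\omega^2-\mu^2}$, and call a frequency $\omega>\mu$ \emph{silent} if $g(\kappa(\omega))=0$. For a branch (C), call $\omega$ silent if $g(\cdot,\omega)\equiv0$. A set $Z\subset\R$ is \emph{non-resonant} if it has a finite intersection with every bounded interval and with every finitely generated additive subgroup of $\R$. The second requirement says that $Z$ contains only finitely many combination frequencies of any quasi-periodic motion. Our assumption is the following.

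\medskip\noindent\textbf{Condition (N).} \emph{At least one branch satisfies one of these alternatives.}
\begin{enumerate}
\item \emph{It is of type} (L), \emph{or of type} (T) \emph{with $\mu=0$, and for some $\Omega>\mu$ the set $Z$ of its silent frequencies above $\Omega$ is non-resonant.}
\item \emph{It is of type} (C) \emph{and has no silent frequencies above some $\Omega>0$.}
\end{enumerate}

A \emph{regular motion} is a family of bounded paths $\vq_1,\dots,\vq_N:\R\to\R^3$ with bounded Lipschitz velocities. Collisions are allowed. By~\eqref{bounds} and the Arzel\`a--Ascoli theorem, each sequence $s_n\to\infty$ has a subsequence along which $\vr_a(s_n+\cdot)$ converges in $C^1_{\rm loc}$ to a regular motion. We call it a \emph{limit motion}.

Consider the first alternative of (N). Let $\Pi_\ve$ be the projection onto $\ve$ in case (L), and onto the plane orthogonal to $\ve$ in case (T). For $\chi\in C_0^\infty((\Omega,\infty)\setminus Z)$ put
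\[
\Psi_\chi(\vy,t;\ve)=\int\chi(\omega)\,e^{i\omega t-i\kappa\ve\cdot\vy}\,d\omega .
\]
This function and its derivatives decay rapidly in $t$, uniformly for bounded $\vy$. Define
\[
\mathbf J_T(s,\ve)=\Pi_\ve\sum_a\int_0^T\Psi_\chi(\vr_a(t),t-s;\ve)\,\vv_a(t)\,dt
=\int\chi(\omega)\,e^{-i\omega s}\,\Pi_\ve\mathbf I_T(\kappa\ve,\omega)\,d\omega .
\]
We have $d^3\vk=\kappa\omega\,d\omega\,d\ve$, and $g\kappa\omega$ has a positive lower bound on the support of $\chi$. By Plancherel's theorem and~\eqref{bounds}, $\mathbf J_T$ is bounded in $L^2(\R\times S^2)$ uniformly in $T$. By Fatou's lemma $\mathbf J_\infty$ is square integrable. It is also Lipschitz, so it tends to zero as $s\to\infty$. Taking $s=s_n$ and using dominated convergence, we find that each limit motion is \emph{non-radiating}:
\begin{equation}\label{silent}
\Pi_\ve\sum_a\int_\R\Psi_\chi(\vq_a(t),t;\ve)\,\dot\vq_a(t)\,dt=0
\end{equation}
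for all $\ve\in S^2$ and all $\chi\in C_0^\infty((\Omega,\infty)\setminus Z)$.

The second alternative of (N) resembles the situation of~\cite{Vav} and can be settled at once. The \emph{spectrum} of a bounded function of time is the support of its Fourier transform. We use the classical fact~\cite{Boas} that a bounded continuous function $F$ with spectrum in $[-\Omega,\Omega]$ extends to an entire function with
\begin{equation}\label{PW}
|F(s)|\le e^{\Omega|\mathrm{Im}\,s|}\sup_\R|F| .
\end{equation}

Each $\omega_0>\Omega$ has a neighbourhood on which $g$ has a positive lower bound for all $\vk$ in some ball not containing the origin. Repeat the preceding argument with $\chi$ supported in this neighbourhood, and with $\vk$ in this ball in place of $\kappa\ve$. For the current of a limit motion we get
\[
\int_\R\psi(t)\,\vk\cdot\tilde\vj(\vk,t)\,dt=0,\qquad \psi(t)=\int\chi(\omega)e^{i\omega t}d\omega .
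\]
The left side is entire in $\vk$, so it vanishes for all $\vk$. By the continuity equation and complex conjugation, every $\tilde n(\vk,\cdot)$ has spectrum in $[-\Omega,\Omega]$.

Consequently $\sum_a\beta(\vq_a(t))$ is analytic in $t$ for each $\beta\in C_0^\infty(\R^3)$. If $\beta\ge0$ vanishes near all the points $\vq_a(0)$, this sum vanishes near $t=0$ and hence for all $t$. The paths therefore stay in a finite set and are constant. Thus, under the second alternative, all limit motions are static.

\section{Evolution of a system of particles that does not radiate}\label{s:rigid}

In this section we show that a regular motion satisfying~\eqref{silent} is static. The equations of motion are not used. The idea is that the growth rate of the multipole moments, as their order tends to infinity, measures the distance of the outermost moving particle, and that~\eqref{silent} forces this distance to be constant.

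Put $\Sigma=[-\Omega,\Omega]\cup Z\cup(-Z)$. Condition~\eqref{silent} is invariant under translations of space and time, since for fixed $\ve$ they multiply $\chi$ by a smooth function. We always choose the origin so that $|\vq_a(t)|\ge1$ for all $a$ and $t$.

\medskip\noindent\emph{1. Multipole moments.}
For $\vy\ne0$ write $y=|\vy|$ and $\hat\vy=\vy/y$, and let
\[
\tau=t/y,\qquad \xi(\vy,t)=\max\{y(1-\tau^2),\,0\}.
\]
For a unit vector $\vn$ and an integer $l\ge3$ define
\begin{equation}\label{ul}
u_l(\vy,t)=P_l(\vn\cdot\hat\vy)\,\frac{\xi^l}{y}\sum_{j=0}^\infty\frac{l!}{j!\,(l+j)!}\Bigl(\frac{\mu^2y\xi}{4}\Bigr)^j ,
\end{equation}
where $P_l$ is the Legendre polynomial. For $\mu=0$ this is the known kernel of the time-dependent multipole expansion~\cite{BD,DI}. The function $u_l$ is $C^2$ for $\vy\ne0$ and vanishes for $|t|\ge y$.

The function $Y=P_l(\vn\cdot\hat\vy)\,y^{-l-1}$ is harmonic and homogeneous. With $z=y^2-t^2$ it follows that
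\[
(\Delta-\partial_t^2)\bigl(Yz^{l+j}\bigr)=4j(l+j)\,Yz^{l+j-1}.
\]
Summing over $j$ gives $(\partial_t^2-\Delta+\mu^2)u_l=0$. Hence, for $\omega>\mu$, the transform $\hat u_l=\int u_le^{-i\omega t}dt$ solves $(\Delta+\kappa^2)\hat u_l=0$. The substitution $t=y\tau$ shows that $\hat u_l$ is $P_l$ times a radial function, which behaves as $y^l\int_{-1}^1(1-\tau^2)^ld\tau$ when $y\to0$. This radial function is therefore a multiple of $\kappa^{-l}j_l(\kappa y)$, where $j_l$ is the spherical Bessel function. By the Funk--Hecke formula,
\begin{equation}\label{plane}
\hat u_l(\vy,\omega)=C_l\,\kappa^{-l}\int_{S^2}P_l(\vn\cdot\ve)\,e^{-i\kappa\ve\cdot\vy}\,d\ve ,
\end{equation}
with $C_l$ independent of $\omega$.

In the next three formulas the integrands are evaluated at $(\vq_a(t),t-s)$. In case (L) set
\begin{equation}\label{ML}
M_l(s)=\sum_a\int u_l\,dt,\qquad \mathbf X_l=\nabla u_l .
\end{equation}
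In case (T), where $\mu=0$, put $w_l=yu_l/l=P_l\,\xi^l/l$ and set
\begin{equation}\label{MT}
\begin{aligned}
M_l(s)&=\sum_a\int\bigl(\partial_yw_l+\hat\vy\cdot\dot\vq_a\,\partial_tw_l\bigr)dt\\
&=\sum_a\int P_l\,\xi^{l-1}\bigl(1+\tau^2-2\tau\,\hat\vy\cdot\dot\vq_a\bigr)dt,\\
\mathbf X_l&=l^{-1}\curl\curl(\vy u_l)=\nabla\partial_yw_l-\hat\vy\,\partial_t^2w_l .
\end{aligned}
\end{equation}
Here $\partial_y$ is the radial derivative. The last equality follows from the identity $\curl\curl(\vy u)=\nabla\partial_y(yu)-\vy\Delta u$ and the wave equation. The total time derivatives of $u_l$ and $\partial_yw_l$ along a path integrate to zero. In both cases this gives
\begin{equation}\label{Mprime}
M_l'(s)=\sum_a\int\dot\vq_a\cdot\mathbf X_l\,dt .
\end{equation}

By~\eqref{plane}, the time transform of $\mathbf X_l$ has the form $\kappa^{1-l}\int\mathbf a_l(\ve)\,e^{-i\kappa\ve\cdot\vy}d\ve$ with $\Pi_\ve\mathbf a_l=\mathbf a_l$. In case (L) this is immediate. In case (T), the operation $\curl(\vy u)=-\vy\times\nabla u$ is an infinitesimal rotation, which can be transferred to the density $P_l(\vn\cdot\ve)$. The second curl then acts on the amplitude as $-i\kappa\,\ve\times{}$ and makes it transverse.

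Multiply~\eqref{Mprime} by $\psi(s)=\int\chi e^{i\omega s}d\omega$ and integrate. With $\chi_l=\kappa^{1-l}\chi$, condition~\eqref{silent} gives
\[
\int\psi M_l'\,ds=\int_{S^2}d\ve\;\mathbf a_l(\ve)\cdot\sum_a\int\Psi_{\chi_l}(\vq_a(t),t;\ve)\,\dot\vq_a\,dt=0 .
\]
Since $M_l$ is real and bounded, we conclude that
\begin{equation}\label{spec}
\text{the spectrum of $M_l$ lies in $\Sigma$ for all $l\ge3$ and all $\vn$.}
\end{equation}

\medskip\noindent\emph{2. Bounds for a motion that is not static.}
Let $n_t=\sum_a\delta_{\vq_a(t)}$, and define its permanent part $\bar n$ by $\bar n(\{\vy\})=\min_tn_t(\{\vy\})$. The measure $n_t-\bar n$ is non-negative and integer-valued, and its mass does not depend on $t$. If the mass is zero, the paths stay in a finite set and are constant.

Suppose that the motion is not static. Then the support $S_t$ of $n_t-\bar n$ is non-empty for each $t$, while $\bigcap_tS_t=\emptyset$ by the definition of $\bar n$. Integrating the function $\dist(\cdot,S_{t'})$ against $n_t-n_{t'}$, we obtain
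\begin{equation}\label{lip}
\dist(\vy,S_{t'})\le\sum_a|\vq_a(t)-\vq_a(t')|\le\Lambda|t-t'|\qquad(\vy\in S_t)
\end{equation}
with a constant $\Lambda$. In particular, $d(t)=\max_{\vy\in S_t}y$ is Lipschitz.

There is an origin for which $d$ is not constant. Otherwise, sending the origin to infinity in the direction $-\ve$, we would find that $\max_{S_t}\ve\cdot\vy$ is independent of $t$ for each $\ve$. The convex hull of $S_t$ would then be a fixed polytope, and its vertices would belong to every $S_t$.

Fix such an origin. Put $R=\sup d$, and choose $t_*$ with $d(t_*)=R-2\eta$, $\eta>0$. The largest value of $\xi(\vy,t-s)$ over $t\in\R$ and $\vy\in S_t$ is
\[
h(s)=\max_t\Bigl[d(t)-\frac{(t-s)^2}{d(t)}\Bigr],\qquad d(s)\le h(s)\le R .
\]
Let $\delta=\eta/4\Lambda$. There is $R_0\in(0,R)$ such that
\begin{equation}\label{quiet}
h(s)\le R_0\quad\text{whenever}\quad |s-t_1|\le\delta\ \text{ and }\ d(t_1)\le R-\eta .
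\end{equation}
Indeed, the bracket is at most $R-\eta/2$ if $|t-s|\le\delta$, and at most $R-\delta^2/R$ otherwise.

Subtract from $M_l$ the moment of particles resting with the density $\bar n$. This moment is a constant, so~\eqref{spec} is preserved, and we keep the notation $M_l$. For $j\ge1$ we have
\[
\frac{l!}{(l+j)!}=\int_0^1\theta^l\,\frac{(1-\theta)^{j-1}}{(j-1)!}\,d\theta .
\]
Hence, with $\xi$ and $\tau$ taken at $(\vy,t-s)$,
\begin{equation}\label{repr}
M_l(s)=\int dt\sum_{\vy\in S_t,\ \xi>0}P_l(\vn\cdot\hat\vy)\int_{[0,1]}(\theta\xi)^{l-1}\,\varpi(d\theta).
\end{equation}
The measure $\varpi$ depends on $\vy,t,s$, but not on $l$ or $\vn$. Each particle remaining at $\vy$ after the subtraction contributes to it
\[
\begin{aligned}
&(1-\tau^2)\Bigl[\delta_1+\sum_{j\ge1}\frac{(\mu^2y\xi/4)^j\,\theta(1-\theta)^{j-1}}{j!\,(j-1)!}\,d\theta\Bigr]&&\text{in case (L)},\\
&(1+\tau^2-2\tau\,\hat\vy\cdot\dot\vq_a)\,\delta_1&&\text{in case (T)},
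\end{aligned}
\]
where $\delta_1$ is the unit mass at $\theta=1$. It does not matter which particles are subtracted, because $\dot\vq_a=0$ at almost all times when $\vq_a$ lies in the finite support of $\bar n$.

The total variation of $\varpi$ is uniformly bounded, and only $|t-s|\le R$ contributes to~\eqref{repr}. Therefore
\begin{equation}\label{upper}
|M_l(s)|\le C\,h(s)^{l-1},
\end{equation}
with $C$ independent of $l$, $s$ and $\vn$. Moreover, $\tau^2\le1-\xi/R$ and the velocities are bounded. After moving $R_0$ closer to $R$, we thus have $\varpi\ge\frac12\delta_1$ whenever $\xi>R_0$. Fix $R_1\in(R_0,R)$.

For $x\ge R_1$ with $x>h(s)$ consider the series
\[
\Phi_{x,\vn}(s)=\sum_{l\ge3}(2l+1)\,x^{-l-1}M_l(s).
\]
Insert~\eqref{repr} and use the Poisson kernel
\[
\sum_{l\ge0}(2l+1)\,\frac{r^l}{x^{l+1}}\,P_l(\vn\cdot\hat\vy)=\frac{x^2-r^2}{|x\vn-r\hat\vy|^3}>0,\qquad 0\le r<x,
\]
with $r=\theta\xi$. The region $\theta\xi\le R_0$ gives a bounded contribution. In the remaining region $\varpi$ is positive, and the missing terms $l=0,1,2$ are bounded. Keeping only the mass at $\theta=1$, we get
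\begin{equation}\label{lower}
\Phi_{x,\vn}(s)+C_0\ \ge\ \frac12\int dt\sum_{\vy\in S_t,\ \xi>R_0}\frac{x-\xi}{|x\vn-\xi\hat\vy|^3}\ \ge0 ,
\end{equation}
with $C_0$ independent of $x$, $\vn$ and $s$. This positivity is what excludes cancellation between particles.

\medskip\noindent\emph{3. The case of bounded spectrum.}
Suppose, in the setting of step 2, that all $M_l$ have spectrum in $[-\Omega,\Omega]$. We derive a contradiction.

Put $s=t_*+\frac\delta2(\zeta+\zeta^{-1})$ and regard $M_l$ as an analytic function on the annulus $1\le|\zeta|\le D$. On the inner circle $|M_l|\le CR_0^{l-1}$, by~\eqref{quiet} and~\eqref{upper}. On the outer circle $|M_l|\le Ce^{\Omega\delta D}R^{l-1}$, by~\eqref{PW}. Hadamard's three-circles theorem gives
\[
\limsup_{l\to\infty}|M_l(s)|^{1/l}\le R_0\,(R/R_0)^{\ln|\zeta|/\ln D}.
\]
Letting $D\to\infty$, we see that this upper limit is at most $R_0$ for every $s$. Hence, for fixed $s$ and $\vn$, the series $\Phi_{x,\vn}(s)$ is bounded on $x\ge R_1$.

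Now choose $s$ with $h(s)>R_1$, and let the maximum $h(s)$ be attained at $t_0$ and $\vy_0\in S_{t_0}$. Take $\vn=\hat\vy_0$ and $x=h(s)+\varepsilon$ with small $\varepsilon>0$. By~\eqref{lip}, for $|t-t_0|\le\varepsilon$ there is $\vy\in S_t$ with
\begin{equation}\label{near}
\xi>R_0,\qquad x-\xi\ge\varepsilon,\qquad |x\vn-\xi\hat\vy|\le C\varepsilon .
\end{equation}
The integral in~\eqref{lower} is then at least a positive constant times $\varepsilon^{-1}$. As $\varepsilon\to0$, this contradicts the boundedness of the series.

If $Z$ is empty, the proof is complete. The next two steps remove the frequencies $\pm Z$.

\medskip\noindent\emph{4. A uniqueness property of non-resonant spectra.}
Let $F$ be a bounded continuous function with spectrum in $\Sigma$. Each $\lambda\in\pm Z$ is isolated in $\Sigma$. Choose a Schwartz function $\psi_\lambda$ whose transform equals $1$ near $\lambda$ and vanishes near the rest of $\Sigma$. Then $\psi_\lambda*F$ is bounded with spectrum in $\{\lambda\}$, so it equals $c_\lambda(F)e^{i\lambda s}$ for some number $c_\lambda(F)$. These numbers have three properties.
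\begin{itemize}
\item They are continuous under bounded pointwise convergence of $F$.
\item They satisfy $c_\lambda(F(\cdot+t))=e^{i\lambda t}c_\lambda(F)$.
\item If $c_\lambda(F)=0$, then $\lambda$ is not in the spectrum of $F$. In particular, $F$ is entire if only finitely many of them are nonzero.
\end{itemize}

Assume in addition that $F$ is Lipschitz and vanishes on a relatively dense family of intervals of a fixed length $2\delta'$. (Relatively dense means that the gaps are bounded.) We claim that $F=0$.

Let $G$ be the closure of the image of the map $t\mapsto(e^{i\lambda t})_{\lambda\in\pm Z}$ in the product of unit circles. It is a compact metrizable abelian group. Let $\mathcal T$ be the set of $t$ such that $F=0$ on $[t,t+\delta']$. Finitely many translates of $\mathcal T$ cover $\R$. Hence finitely many translates of the closure $\overline{\mathcal T}$ of its image cover $G$, and $\overline{\mathcal T}$ has an interior point. By the definition of the product topology, $\overline{\mathcal T}$ contains a coset $H'$ of a subgroup
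\[
H=\{\alpha\in G:\ \alpha_{\lambda_1}=\dots=\alpha_{\lambda_p}=1\}.
\]
For each $\alpha\in H'$, the Arzel\`a--Ascoli theorem gives a locally uniform limit $F_\alpha$ of translates of $F$ that vanishes on $[0,\delta']$ and has $c_\lambda(F_\alpha)=\alpha_\lambda c_\lambda(F)$ for all $\lambda$.

Fix $\lambda\in\pm Z$ and a sequence $\alpha^{(i)}$ equidistributed in $H'$. Let $F^*$ be a locally uniform limit point, as $n\to\infty$, of the averages
\[
\frac1n\sum_{i=1}^n\overline{\alpha^{(i)}_\lambda}\,F_{\alpha^{(i)}} .
\]
Then $F^*$ has spectrum in $\Sigma$, vanishes on $[0,\delta']$, and has $c_\lambda(F^*)=c_\lambda(F)$. Further, $c_{\lambda'}(F^*)=0$ unless the character $\alpha_{\lambda'}\overline{\alpha_\lambda}$ is trivial on $H$. By Pontryagin duality~\cite{Rudin}, the characters trivial on $H$ are the products of integer powers of $\alpha_{\lambda_1},\dots,\alpha_{\lambda_p}$. So a nonzero coefficient requires $\lambda'\in\lambda+\mathbb Z\lambda_1+\dots+\mathbb Z\lambda_p$.

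Since $Z$ is non-resonant, there are only finitely many such $\lambda'\in\pm Z$. Hence $F^*$ is entire, so $F^*=0$ and $c_\lambda(F)=0$. This holds for every $\lambda$. Therefore $F$ itself is entire, and $F=0$.

\medskip\noindent\emph{5. The general case.}
Suppose first that the motion is uniformly recurrent, that is, its time shifts return to each of its $C^1_{\rm loc}$-neighbourhoods for a relatively dense set of times. Assume that it is not static and apply step 2. By the first inequality in~\eqref{lip}, the times $t_1$ with $d(t_1)\le R-\eta$ are relatively dense.

For $x>R$ the function $\Phi_{x,\vn}+C_0$ is bounded and non-negative, and its spectrum lies in $\Sigma$. By~\eqref{quiet} and~\eqref{upper}, on the intervals $|s-t_1|\le\delta$ it is bounded uniformly in $x$ and $\vn$.

For small $\varepsilon$ choose $t_0$ and $\vy_0\in S_{t_0}$ with $y_0\ge R-\varepsilon$. Take $x=R+\varepsilon$ and $\vn=\hat\vy_0$. Then~\eqref{near} holds for some $\vy\in S_t$ whenever $|t-t_0|\le\varepsilon$ and $|s-t_0|\le\sqrt\varepsilon$. By~\eqref{lower},
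\[
m_\varepsilon=\sup_{s'}\int_{s'}^{s'+1}(\Phi_{x,\vn}+C_0)\,ds\ \ge\ C_1\varepsilon^{-1/2},\qquad C_1>0 .
\]
Divide $\Phi_{x,\vn}+C_0$ by $m_\varepsilon$ and translate it so that its integral over $[0,1]$ is at least $1/2$. Its integral over any unit interval is at most $1$.

Along a sequence $\varepsilon\to0$ these functions converge, vaguely and as tempered distributions, to a nonzero positive measure with spectrum in $\Sigma$ and uniformly bounded mass on unit intervals. Since $m_\varepsilon\to\infty$, a diagonal extraction shows that this measure vanishes on a relatively dense family of open intervals of length $2\delta$. Its convolution with a narrow non-negative smooth bump is a nonzero function forbidden by step 4. Thus uniformly recurrent non-radiating motions are static.

Finally, take any regular motion satisfying~\eqref{silent}, and suppose that it is not static. The closure of its time shifts is compact in $C^1_{\rm loc}$ and consists of regular motions satisfying~\eqref{silent}. By Birkhoff's theorem, every continuous flow on a compact metric space has a uniformly recurrent point~\cite{NS}. So some sequence of shifts converges to a static motion.

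Along this sequence, the shifts of each moment $M_l$ from step 2 converge boundedly to a constant. The modulus $|c_\lambda(M_l)|$ does not change under shifts, and $c_\lambda$ vanishes on constants. Hence $c_\lambda(M_l)=0$ for all $\lambda\in\pm Z$. All $M_l$ then have spectrum in $[-\Omega,\Omega]$, which step 3 excludes. We have proved the following.

\begin{proposition}\label{rigid}
Let $\Omega>\mu\ge0$, and let $Z\subset(\Omega,\infty)$ be non-resonant. Suppose that a regular motion satisfies~\eqref{silent} with the longitudinal projection, or with the transverse projection and $\mu=0$. Then all its paths are constant.
\end{proposition}

\section{The non-resonance criterion and the zeroth law of thermodynamics}

Assume (N). By Section~\ref{s:energy} and Proposition~\ref{rigid}, every limit motion is static. Every sequence of times tending to infinity has a subsequence that produces a limit motion. Hence $\vv_a\to0$ and $\vp_a\to0$.

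Next consider the field. On any one branch and polarization take $\beta=\beta_0/g$, where $\beta_0$ is smooth and compactly supported in $\{g>0\}$, away from the axis used to define the polarizations. These functions span a dense subspace of $L^2(\sigma)$. By~\eqref{duhamel},
\[
\int\beta\,b(t)\,d\sigma=\int\beta\,b(0)\,e^{-i\omega t}d\sigma-\sum_a\int_0^t\vv_a(t')\cdot\mathbf D(\vr_a(t'),t-t')\,dt',
\]
where $\mathbf D(\vr,t)=\int\beta\,\pol\,e^{-i\omega t-i\vk\cdot\vr}d\sigma$. The first term tends to zero by the Riemann--Lebesgue lemma. Two integrations by parts in $\omega$ give $|\mathbf D|\le C(1+t)^{-2}$ for bounded $\vr$, so the second term also tends to zero.

Since $\|b\|$ is bounded, $b(t)\to0$ weakly. For $\vr$ in a closed ball, the functions multiplying $b$ in~\eqref{eq-EB} form a compact subset of $L^2(\sigma)$. Therefore $\mathbf E,\mathbf B\to0$ uniformly on bounded sets.

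Equation~\eqref{eq-p} now gives $\dot\vp_a+\nabla_aW\to0$. Integrate this over $[t,t+1]$. The momenta tend to zero, and so does the oscillation of $\nabla_aW$ on this interval. Hence $\nabla_aW\to0$ and $\dot\vp_a\to0$. The limit set of a bounded continuous curve is compact and connected, so we arrive at the main result.

\begin{theorem}\label{main}
Let the assumptions of Section~\ref{s:model} and Condition {\rm(N)} hold. For every $N\ge1$ and every initial state with $\|b(0)\|<\infty$, the solution of~\eqref{eq-p}--\eqref{eq-EB} is global, and
\[
\vv_a(t)\to0,\qquad \dot\vv_a(t)\to0,\qquad \nabla_aW\to0\qquad(t\to\infty).
\]
The fields $\mathbf E$ and $\mathbf B$ tend to zero uniformly on bounded sets. The configuration approaches a compact connected set of critical points of $W$. If the critical points are isolated, it converges to one of them.
\end{theorem}

Let us verify Condition (N) for the systems of Section~\ref{s:model}.
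\begin{enumerate}
\item \emph{Scalar or vector field of any mass $\mu\ge0$.} By~\eqref{scalar} and~\eqref{vector}, it is enough that the numbers $\sqrt{k^2+\mu^2}$, taken over all sufficiently large zeros $k$ of $\tilde\rho$, form a non-resonant set. In particular, it is enough that $\tilde\rho(k)\ne0$ for large $k$. This includes the Wiener condition.

\item \emph{Arbitrary form factor of compact support.} Let $0\ne\rho\in C_0^\infty$ be radial. The distinct positive zeros $k_i$ of the entire function $\tilde\rho$ have no finite accumulation point. Consider a finite sum $\sum_in_i\sqrt{k_i^2+\mu^2}$ with nonzero integers $n_i$, and let $k_*$ be the smallest zero occurring in it. The sum is analytic in $\mu^2>-k_*^2$, and its derivative is unbounded as $\mu^2\downarrow-k_*^2$. So it vanishes for at most countably many $\mu$.

There are only countably many such sums. Outside a countable set of masses, the silent frequencies are therefore rationally independent, and a group with $p$ generators contains at most $p$ of them. Thus \emph{Theorem~\ref{main} holds for every such $\rho$ and all but countably many $\mu$}. The exceptional set depends only on the zeros of $\tilde\rho$.

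\item \emph{Prescribed interatomic potential.} Let $U$ be radial, continuous and integrable, with $\int(1+k^4)|\tilde U|\,d^3\vk<\infty$. If $\tilde U>0$, one vector field with $\tilde\rho=\omega\tilde U^{1/2}$ gives $\Ust=U$ and satisfies (N). For $\tilde U$ of any sign, the same is achieved by a vector field with form factor $\rho_+$ together with a scalar field with form factor $\rho_-$, where
\[
\tilde\rho_\pm=\omega\bigl(\max\{\pm\tilde U,0\}+e^{-k^2}\bigr)^{1/2}.
\]

\item \emph{Retarded pair potential~\eqref{ret}.} Let $U\ne0$, $\rho\ne0$ and $\tUm\le0$. Then $\tUm<0$ on an open set. By~\eqref{gamma}, for each $\omega>0$ we have $\gamma>0$ on a non-empty open set of $\vk$, and the analytic function $\tilde\rho$ cannot vanish on all of it. So no frequency is silent, and Theorem~\ref{main} applies. An example is the attractive Yukawa potential $U=-e^{-r}/r$, for which $\tUm=-8\pi(1+k^2)^{-2}$.
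\end{enumerate}

Condition (N) cannot be dropped. The following example is a version of Schott's radiationless orbits~\cite{Schott}. Take one particle and a massless scalar field with
\[
\tilde\rho(k)=\tilde\rho_0(k)\,k^{-1}\sin(\pi k/\omega_0),\qquad 0\ne\rho_0\in C_0^\infty\ \text{radial}.
\]
Then $\rho\in C_0^\infty$, and all multiples of $\omega_0$ are silent. Let the particle move uniformly on a circle, with period $T=2\pi/\omega_0$ and speed less than $1$. The unique $T$-periodic solution of~\eqref{eq-b} is
\[
b(t)=-\frac1{1-e^{-ikT}}\int_{t-T}^te^{-ik(t-t')}\,\ve\cdot\tilde\vj(\vk,t')\,dt' .
\]
It has finite norm, because $|1-e^{-ikT}|=2|\sin(\pi k/\omega_0)|$.

By uniqueness, this field rotates rigidly with the particle and is symmetric about the orbital plane. Its norm is constant, so it does no work. Its force on the particle is therefore radial and of constant magnitude. Choose a confining $V$, spherically symmetric about the centre of the circle, whose derivative on the circle supplies the rest of the centripetal force. We obtain a solution of finite energy that never relaxes.

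\section{Discussion and open problems}

The following has been established.
\begin{enumerate}
\item Finitely many identical particles in regular motion cannot cancel each other's radiation at all high frequencies outside a non-resonant set, unless they are at rest.
\item Consequently, under Condition (N), a confined system relaxes from every state of finite energy. Compared with the particle relaxation proved in~\cite{KSK,KS,KKS}:
\begin{itemize}
\item the number of particles is arbitrary;
\item the fields may be massive, with no smallness of the coupling;
\item the transform of the form factor may have infinitely many zeros;
\item no pointwise decay of the initial field is needed;
\item Newtonian particles may move in three dimensions, which is the case left open in~\cite{KKS}.
\end{itemize}
\item For the smeared retarded pair potential of~\cite{ZZ}, the condition $\tUm\le0$ is sufficient for relaxation to all orders in the retardation. The argument of~\cite{ZZ} for $\tilde U\ge0$ fails, by~\eqref{sign}. Smooth potentials with $\tilde U>0$ do lead to relaxation when they are carried by a vector field.
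\end{enumerate}

The final state need not be the ground state predicted in~\cite{ZZ}. Every critical point of $W$, with $\vp_a=0$ and $b=0$, is a stationary solution, and by~\eqref{energy} a strict local minimum traps all nearby states. The set of critical points in Theorem~\ref{main} therefore cannot be reduced.

The zeroth law is understood here, as in~\cite{ZZ}, as the approach to a steady state. The field has finite energy in infinite space, so this state has zero temperature. Several questions remain.
\begin{itemize}
\item Reflecting walls and thermal initial fields require other methods.
\item The form factors are rigid, as in~\cite{KSK,KS}, so the models are not Lorentz covariant. Point particles and the full covariant force of~\cite{ZZ} are not treated.
\item The proof uses compactness and gives no rate of relaxation.
\item We do not know whether it suffices that a discrete set of silent frequencies contain no infinite arithmetic progression.
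\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ritz} W. Ritz, A. Einstein, Zum gegenw\"artigen Stand des Strahlungsproblems, Phys. Z. 10 (1909) 323--324.
\bibitem{ZZ} A.Yu. Zakharov, V.V. Zubkov, Relativistic kinetic theory: toward the microscopic substantiation of zeroth law of thermodynamics, arXiv:2106.12854.
\bibitem{ZZ2} A.Yu. Zakharov, V.V. Zubkov, Field representation of interatomic interactions: from relativistic dynamics to microscopic thermodynamics of both many-body and few-body systems, arXiv:2201.10293.
\bibitem{KSK} A. Komech, H. Spohn, M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, Comm. Partial Differential Equations 22 (1997) 307--335.
\bibitem{KS} A. Komech, H. Spohn, Long-time asymptotics for the coupled Maxwell--Lorentz equations, Comm. Partial Differential Equations 25 (2000) 559--584.
\bibitem{KKS} A. Komech, E. Kopylova, H. Spohn, On global attractors and radiation damping for nonrelativistic particle coupled to scalar field, St. Petersburg Math. J. 29 (2018), no.~2; arXiv:1611.03272.
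\bibitem{Imaykin} V. Imaykin, On global attraction for a particle coupled to a scalar field, arXiv:2605.23186.
\bibitem{IKM} V. Imaikin, A. Komech, P. Markowich, Scattering of solitons of the Klein--Gordon equation coupled to a classical particle, J. Math. Phys. 44 (2003) 1202--1217.
\bibitem{KK} A. Komech, E. Kopylova, Attractors of Hamilton nonlinear partial differential equations, arXiv:1907.06998.
\bibitem{BdB} L. Bruneau, S. De Bi\`evre, A Hamiltonian model for linear friction in a homogeneous medium, Comm. Math. Phys. 229 (2002) 511--542.
\bibitem{Vav} A. Vavasseur, Long time behaviour of interacting particles through a vibrating medium: comparison between the $N$-particle systems and the natural kinetic equation dynamics, arXiv:1904.04592.
\bibitem{GMOR} T. Goudon, B. Marcos, T. Oudeville, S. Rota Nodari, On the dynamics of $N$ classical particles interacting with a complex environment, arXiv:2611.18292.
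\bibitem{Schott} G.A. Schott, The electromagnetic field of a moving uniformly and rigidly electrified sphere and its radiationless orbits, Phil. Mag. 15 (1933) 752--761.
\bibitem{DW} A.J. Devaney, E. Wolf, Radiating and nonradiating classical current distributions and the fields they generate, Phys. Rev. D 8 (1973) 1044--1047.
\bibitem{KomKom} A.I. Komech, A.A. Komech, Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field, Arch. Ration. Mech. Anal. 185 (2007) 105--142.
\bibitem{Boas} R.P. Boas, Entire Functions, Academic Press, New York, 1954.
\bibitem{BD} L. Blanchet, T. Damour, Post-Newtonian generation of gravitational waves, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 50 (1989) 377--408.
\bibitem{DI} T. Damour, B.R. Iyer, Multipole analysis for electromagnetism and linearized gravity with irreducible Cartesian tensors, Phys. Rev. D 43 (1991) 3259--3272.
\bibitem{Rudin} W. Rudin, Fourier Analysis on Groups, Interscience, New York, 1962.
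\bibitem{NS} V.V. Nemytskii, V.V. Stepanov, Qualitative Theory of Differential Equations, Princeton University Press, Princeton, 1960.
\end{thebibliography}

\end{document}
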